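\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{a4wide}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Hde}{\mathcal{H}^{d-1}}
\newcommand{\Sd}{S^{d-1}}

\title{A short proof of the mean width formula for circumscribed random polytopes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For an arbitrary convex body $K$ in $\R^d$, B\"or\"oczky, Fodor and Hug determined the asymptotic behavior of the expected mean width of the intersection of $n$ independent random halfspaces containing $K$. We give a short direct proof, which treats one direction at a time. The limit in a fixed direction, with its constant, comes from Fatou's lemma and one explicit integral. A Minkowski average of rotated copies of $K$ then justifies integrating over the directions. The formula for the number of facets and the weighted form of Sch\"utt's theorem on inscribed random polytopes follow as well.
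\end{abstract}

\section{Introduction}

A convex body $K$ in $\R^d$ can be approximated from inside by the convex hull of $n$ random points, and from outside by the intersection of $n$ random halfspaces. The asymptotic study of both models began with the planar work of R\'enyi and Sulanke \cite{RS63,RS68}. For uniform random points, the expected missed volume was found asymptotically by Wieacker \cite{Wie78} for the ball, by B\'ar\'any \cite{Bar92} for smooth bodies of positive curvature, and by Sch\"utt \cite{Sch94} for all convex bodies. The survey \cite{PSW} describes this development.

For random halfspaces, the counterpart of the missed volume is the excess of mean width. B\"or\"oczky and Schneider \cite{BS} bounded its expectation for general bodies and settled the case of simplicial polytopes. The limit formula for every convex body, Theorem~\ref{main} below, is due to B\"or\"oczky, Fodor and Hug \cite{BFH}. Fodor, Hug and Ziebarth \cite{FHZ} adapted their method to the volume, and Hug and Schneider \cite{HS} transferred the formula to Poisson hyperplane processes. We know of no proof other than the original one.

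That proof passes to the polar body and establishes a weighted version of Sch\"utt's theorem. It obtains an integrable majorant from the theorem of Sch\"utt and Werner \cite{SW90} on the radii of inner tangent balls. It then reduces the problem, through a series of error estimates, to boundedly many points in a small cap, and takes the constant from Wieacker's theorem. Curvature relations between a body and its polar finally lead back to $K$.

The proof given here needs none of these steps, and rests on two observations. First, the support function of the random polyhedron in a given direction is attained at a single vertex. Fatou's lemma bounds the limit distribution of this vertex from below. The lower bound has total mass one, so no error terms remain to be estimated. Second, averaging over a part of the rotation group bounds the contribution of any set of directions in terms of a single ball. Apart from basic convexity and integration theory, we use only Alexandrov's differentiability theorem and the area formula.

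Several ingredients are borrowed. B\"or\"oczky and Schneider \cite{BS} noticed that the model is concave under Minkowski addition, and used rotation means to show that balls are extremal. Lemma~\ref{average} is a localized form of their argument. The orthants in Lemma~\ref{ball}, and the device of evaluating one integral through two projections in Lemma~\ref{trafo}, appear in \cite{BFH}. Parabolic rescaling is standard, see Calka, Schreiber and Yukich \cite{CSY}. The substitution in Lemma~\ref{paraboloid} is the one by which Gusakova, Kabluchko and Th\"ale \cite{GKT} describe typical cells of $\beta$-Delaunay tessellations. The total mass argument is that of Scheff\'e's lemma, which Kabluchko, Temesvari and Th\"ale \cite{KTT} applied to other random polytopes.

\section{The random model and the main result}\label{model}

We work in $\R^d$, $d\ge2$, with origin $o$, scalar product $\langle\cdot,\cdot\rangle$, norm $\|\cdot\|$, unit ball $B^d$ and unit sphere $\Sd$. Square brackets around points or sets denote their convex hull. Let $\alpha_j$ be the volume of $B^j$, let $\Hde$ be the $(d-1)$-dimensional Hausdorff measure, and put $\omega_d:=\Hde(\Sd)$. The uniform probability measure on $\Sd$ is $\sigma$. A convex body is a compact convex set $K$ with interior points. It has support function $h_K=h(K,\cdot)$, mean width $W(K)=2\int h_K\,d\sigma$, and parallel body $K_1:=K+B^d$.

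The hyperplanes that meet $K_1$ and avoid the interior of $K$ have the equations $\langle x,u\rangle=h_K(u)+t$ with $(u,t)\in\Sd\times[0,1]$. In these coordinates, the normalized motion invariant measure on them is $\sigma(du)\,dt$. We take independent pairs $(u_1,t_1),\ldots,(u_n,t_n)$ with this distribution and set
\begin{equation}\label{defK}
K^{(n)}:=\{x\in\R^d:\ \langle x,u_i\rangle\le h_K(u_i)+t_i\ \text{ for } i=1,\ldots,n\}.
\end{equation}

Curvature is understood in the sense of Alexandrov's theorem (see \cite[Sections 1.5 and 2.6]{Sch14} and \cite[Chapter 13]{RW}). It states that a finite convex function $F$ on an open convex set has, at almost every point $x$, a gradient and a symmetric positive semidefinite Hessian $A$ such that, as $z\to o$,
\begin{align}
F(x+z)&=F(x)+\langle\nabla F(x),z\rangle+\tfrac12\langle Az,z\rangle+o(\|z\|^2),\label{alex1}\\
v&=\nabla F(x)+Az+o(\|z\|)\quad\text{for all subgradients $v$ of $F$ at $x+z$.}\label{alex2}
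\end{align}
Correspondingly, at $\Hde$ almost every $x\in\partial K$ there is a unique outer unit normal $N_K(x)$, and the function representing $\partial K$ over its tangent hyperplane at $x$ has these expansions at $x$. The determinant of its Hessian is the generalized Gauss curvature $\kappa(x)=\kappa_K(x)$. With
$$
c_d:=\frac{(d^2+d+2)(d^2+1)}{2(d+3)\,(d+1)!}\,
\Gamma\Big(\frac{d^2+1}{d+1}\Big)\Big(\frac{d+1}{\alpha_{d-1}}\Big)^{\frac2{d+1}},
$$
the main result of \cite{BFH} reads as follows.

\begin{theo}[B\"or\"oczky, Fodor, Hug]\label{main}
Every convex body $K\subset\R^d$ satisfies
$$
\lim_{n\to\infty}n^{\frac2{d+1}}\,\E\big(W(K^{(n)}\cap K_1)-W(K)\big)
=2\,c_d\,\omega_d^{-\frac{d-1}{d+1}}\int_{\partial K}\kappa(x)^{\frac d{d+1}}\,\Hde(dx).
$$
\end{theo}

The proof is finished in Section~\ref{sectrafo}. Section~\ref{secfurther}, on which it does not depend, derives the remaining limit theorems of \cite{BFH}.

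\section{Approximation of the support function}\label{secsupport}

More general distributions cost only a few lines, so we admit them from now on. Let the independent pairs $(u_i,t_i)$ in \eqref{defK} have a common density $q$ on $\Sd\times[0,\infty)$ with respect to $\sigma(du)\,dt$. We assume that $q$ is \emph{admissible}, meaning that it is continuous and positive on $\Sd\times[0,\delta]$ for some $\delta\in(0,1]$. After decreasing $\delta$, we have $q\ge\delta$ on this set. For Theorem~\ref{main}, take $\delta=1$ and let $q$ be the indicator function of $\Sd\times[0,1]$.

The quantity to be studied is the gap
$$
G_n(K,u):=h(K^{(n)}\cap K_1,u)-h(K,u)\in[0,1],\qquad u\in\Sd .
$$
By homogeneity, $h_K$ satisfies \eqref{alex1} and \eqref{alex2} at $\sigma$ almost every $u\in\Sd$, and its Hessian $A_u$ there has $A_uu=o$. Let $D_K(u)$ be the determinant of the restriction of $A_u$ to $u^\perp$.

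\begin{theo}\label{support}
Let $K$ be a convex body and let $q$ be admissible. As $n\to\infty$,
\begin{equation}\label{limit}
n^{\frac2{d+1}}\,\E\,G_n(K,u)\ \longrightarrow\
g(u):=c_d\Big(\frac{\omega_d}{q(u,0)}\Big)^{\frac2{d+1}}D_K(u)^{\frac1{d+1}},
\end{equation}
both for $\sigma$ almost every $u$ and in $L^1(\sigma)$.
\end{theo}

The proof consists of four lemmas. Lemma~\ref{ball} is a crude tail estimate for balls, and Lemma~\ref{average} deduces from it that the left side of \eqref{limit} is uniformly integrable. Lemma~\ref{paraboloid} computes the mass and the mean of the candidate limit law of the rescaled gap. Lemma~\ref{local} proves convergence to this law.

\section{Proof of Theorem \ref{support}}\label{secproof}

We use the same pairs $(u_i,t_i)$ for all bodies. Then $G_n(K,u)$ does not change when $K$ is translated. Moreover, $K^{(n)}\cap K_1$ increases with $K$, so that
\begin{equation}\label{mono}
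G_n(K,u)\le G_n(L,u)\qquad\text{if } K\subset L \text{ and } h_K(u)=h_L(u).
\end{equation}

For upper bounds we want a rotation invariant sample. Independently for each $i$, retain the pair $(u_i,t_i)$ with probability $\delta/q(u_i,t_i)$ if $t_i\le\delta$, and discard it otherwise. The probability that the $i$th pair is retained and lies in a given subset of $\Sd\times[0,\delta]$ is $\delta$ times the measure of that subset. Hence the distribution of the set of retained pairs is rotation invariant. Define $\overline G_n$ in the same way as $G_n$, but using only the retained pairs. Then $G_n\le\overline G_n\le1$. In the setting of Theorem~\ref{main}, nothing is discarded and $\overline G_n=G_n$.

The constants implied by $\ll$ and $\gg$ depend only on $d$, $\delta$ and $K$.

\begin{lemma}\label{ball}
There is $\gamma=\gamma(d,\delta)>0$ such that, for all $R,s>0$ and $u\in\Sd$,
$$
\PP\big(\overline G_n(RB^d,u)>s\big)\le
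2^{d-1}\exp\Big(-\gamma\,n\,(R+1)^{-\frac{d-1}2}s^{\frac{d+1}2}\Big).
$$
Consequently, $n^{\frac2{d+1}}\,\E\,\overline G_n(RB^d,u)\ll(R+1)^{\frac{d-1}{d+1}}$.
\end{lemma}

\begin{proof}
We may assume $s<1$. The cap $\{v\in\Sd:(R+s)\langle u,v\rangle\ge R+s/2\}$ has height at least $s/(2R+2)$. Fix an orthonormal basis of $u^\perp$, and split the cap into $2^{d-1}$ congruent parts $C_j$, according to the orthant of $u^\perp$ that contains the projection of $v$. Then $\sigma(C_j)\gg(s/(R+1))^{(d-1)/2}$.

If $\overline G_n(RB^d,u)>s$, there is a point $x$ with $\langle x,u\rangle>R+s$ and $\langle x,u_i\rangle\le R+t_i$ for all retained pairs. Let the projection of $x$ lie in the $j$th orthant. For $v\in C_j$ we get
$$
\langle x,v\rangle\ge\langle x,u\rangle\langle u,v\rangle>R+s/2 .
$$
So no retained pair lies in $C_j\times[0,\delta s/2]$. For each $j$, this has probability $(1-\delta^2s\,\sigma(C_j)/2)^n$. The first assertion follows, and integration over $s$ gives the second.
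\end{proof}

\begin{lemma}\label{average}
For every Borel set $U\subset\Sd$ and every $n$,
$$
n^{\frac2{d+1}}\int_U\E\,G_n(K,u)\,\sigma(du)\ll\sigma(U)^{\frac2{d+1}}.
$$
\end{lemma}

\begin{proof}
Assume $m:=\sigma(U)>0$, put $R:=W(K)/(2m)$, and fix $e\in\Sd$. With respect to the Haar probability measure $d\vartheta$ on $SO(d)$, the set $T:=\{\vartheta:\vartheta^{-1}e\in U\}$ has measure $m$. For a fixed sample, let
$$
F(v):=\frac1m\int_T\overline G_n(\vartheta K,v)\,d\vartheta,\qquad v\in\Sd .
$$
Since $\int h(\vartheta K,v)\,d\vartheta=W(K)/2$, we have
$$
R+F(v)=\frac1m\int_{SO(d)}\Big(h(\vartheta K,v)+\mathbf 1_T(\vartheta)\,\overline G_n(\vartheta K,v)\Big)\,d\vartheta .
$$
The integrand is a support function in $v$, whether or not $\vartheta\in T$. Therefore $R+F$ is the support function of a convex body $M$.

Now $F\le1$, and $F(u_i)\le t_i$ for every retained pair, because each $\overline G_n(\vartheta K,\cdot)$ has these properties. Thus $M$ lies in $(R+1)B^d$ and in all retained halfspaces $\langle x,u_i\rangle\le R+t_i$. It follows that $F(e)\le\overline G_n(RB^d,e)$. By rotation invariance, $\E\,\overline G_n(\vartheta K,e)=\E\,\overline G_n(K,\vartheta^{-1}e)$. Hence Lemma~\ref{ball} yields
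$$
\int_U\E\,\overline G_n(K,u)\,\sigma(du)=m\,\E F(e)
\ll n^{-\frac2{d+1}}\,m\,(R+1)^{\frac{d-1}{d+1}}\ll n^{-\frac2{d+1}}\,m^{\frac2{d+1}}.\qedhere
$$
\end{proof}

We turn to the limit law. Let $f(z)=\frac12\langle Az,z\rangle$, where $A$ is positive definite on $\R^{d-1}$. Let $\Xi$ be the set of all $\xi=(z_i,y_i)_{i=1}^d\in(\R^{d-1}\times\R)^d$ such that
$$
o\in{\rm int}\,[z_1,\ldots,z_d]\qquad\text{and}\qquad y_i>f(z_i)\quad\text{for } i=1,\ldots,d.
$$
For $\xi\in\Xi$, let $\ell_\xi$ be the affine function with $\ell_\xi(z_i)=y_i$. Its value $\ell_\xi(o)$ is a convex combination of the $y_i$, so it is positive. Put
$$
V(\xi):=\int_{\R^{d-1}}\max\{\ell_\xi(z)-f(z),0\}\,dz,\qquad
\pi(d\xi):=\frac1{d!}\,e^{-V(\xi)}\,d\xi .
$$

\begin{lemma}\label{paraboloid}
We have $\pi(\Xi)=1$ and $\int_\Xi\ell_\xi(o)\,\pi(d\xi)=c_d\,(\det A)^{\frac1{d+1}}$.
\end{lemma}

\begin{proof}
Let $\tau:=\det(A/2)^{1/(d+1)}$. The linear map $(z,y)\mapsto(\sqrt{2\tau}\,A^{-1/2}z,\tau y)$ preserves volume, takes the graph of $\|z\|^2$ to that of $f$, and multiplies heights by $\tau$. So it suffices to treat $A=2I$, that is, $f(z)=\|z\|^2$.

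Write $\ell_\xi(z)-\|z\|^2=r^2-\|z-a\|^2$ with $r>0$, and let $\Delta(z_1,\ldots,z_d)$ be the absolute value of the determinant with rows $(1,z_i)$. Since $y_i=2\langle a,z_i\rangle+r^2-\|a\|^2$, we have
$$
dy_1\cdots dy_d=2^d\,r\,\Delta(z_1,\ldots,z_d)\,da\,dr .
$$
Next substitute $z_i=a+rw_i$ and $a=-rw$, and abbreviate $\Delta:=\Delta(w_1,\ldots,w_d)$. The domain $\Xi$ becomes $r>0$, $w_i\in{\rm int}\,B^{d-1}$, $w\in{\rm int}\,[w_1,\ldots,w_d]$, and
$$
d\xi=2^dr^{d^2+d-1}\Delta\,dr\,dw\,dw_1\cdots dw_d,\qquad
V=\frac{2\alpha_{d-1}}{d+1}\,r^{d+1},\qquad \ell_\xi(o)=r^2(1-\|w\|^2).
$$
With $V$ as a variable in place of $r$, this gives
\begin{equation}\label{factor}
\pi(d\xi)=\bigg(\frac{V^{d-1}e^{-V}}{(d-1)!}\,dV\bigg)
\bigg(\frac{(d+1)^{d-1}\Delta^2}{d!}\prod_{i=1}^d\frac{dw_i}{\alpha_{d-1}}\bigg)
\bigg(\frac{(d-1)!}{\Delta}\,dw\bigg).
\end{equation}
The first factor is a gamma distribution. The third is the uniform distribution on the simplex $[w_1,\ldots,w_d]$.

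To handle the second factor, note that the averages of $\|w_i\|^2$ and $\|w_i\|^4$ over $B^{d-1}$ are $\frac{d-1}{d+1}$ and $\frac{d-1}{d+3}$. For uniform $w_i$, the vector $b_i:=(1,\sqrt{d+1}\,w_i)\in\R^d$ therefore has the identity as its matrix of second moments. Its mean squared distance from a fixed $k$-dimensional linear subspace is thus $d-k$. Let $\Lambda_k$ be the Gram determinant of $b_1,\ldots,b_k$, with $\Lambda_0=1$. Then $\Lambda_d=(d+1)^{d-1}\Delta^2$, and averaging $\Lambda_{k+1}$ over $w_{k+1}$ gives $(d-k)\Lambda_k$. So the second factor has mass one, and $\pi(\Xi)=1$.

The same recursion shows that, under $\pi$, the densities of $w_1$ and of $(w_1,w_2)$ relative to the uniform distributions are
$$
\frac{\Lambda_1}{d}=\frac{1+(d+1)\|w_1\|^2}{d},\qquad
\frac{\Lambda_2}{d(d-1)}=\frac{\|b_1\|^2\|b_2\|^2-(1+(d+1)\langle w_1,w_2\rangle)^2}{d(d-1)} .
$$
The part of $\Lambda_2$ that is odd in $w_1$ is $-2(d+1)\langle w_1,w_2\rangle$, and the uniform average of $\langle w_1,w_2\rangle^2$ is $(d-1)/(d+1)^2$. Hence
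$$
\E_\pi\|w_1\|^2=\frac1d\Big(\frac{d-1}{d+1}+\frac{d^2-1}{d+3}\Big),\qquad
\E_\pi\langle w_1,w_2\rangle=-\frac2{d(d+1)} .
$$
The barycentric coordinates of a uniform point in a simplex with $d$ vertices have second moments $\frac2{d(d+1)}$ and mixed moments $\frac1{d(d+1)}$. Thus
$$
\E_\pi\|w\|^2=\frac{2\,\E_\pi\|w_1\|^2+(d-1)\,\E_\pi\langle w_1,w_2\rangle}{d+1}=\frac{2(d-1)}{d(d+3)} .
$$
Finally, $r$ and $w$ are independent by \eqref{factor}, so
$$
\E_\pi\,\ell_\xi(o)=\Big(\frac{d+1}{2\alpha_{d-1}}\Big)^{\frac2{d+1}}
\frac{\Gamma(d+\frac2{d+1})}{(d-1)!}\cdot\frac{d^2+d+2}{d(d+3)}=2^{\frac{d-1}{d+1}}c_d,
$$
because $\Gamma(d+\frac2{d+1})=\frac{d^2+1}{d+1}\,\Gamma(\frac{d^2+1}{d+1})$. This is the assertion for $A=2I$.
\end{proof}

\begin{lemma}\label{local}
The limit \eqref{limit} holds at every $u\in\Sd$ at which $h_K$ satisfies \eqref{alex1}.
\end{lemma}

\begin{proof}
Translate $K$ so that $\nabla h_K(u)=o$. Then $o\in K$ and $h_K(u)=0$. Identify $u^\perp$ with $\R^{d-1}$, let $A$ be the restriction of $A_u$ to it, and assume for now that $\det A>0$. Define $\varepsilon=\varepsilon_n>0$ by $n\,\varepsilon^{d+1}q(u,0)=\omega_d$, and put $Y_n:=\varepsilon^{-2}G_n(K,u)$. By Lemma~\ref{paraboloid}, we have to show that $\E Y_n\to\E_\pi\,\ell_\xi(o)$.

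\smallskip\noindent\emph{Coordinates.}
By \eqref{alex1}, the functions $f_n(z):=\varepsilon^{-2}h_K(u+\varepsilon z)$ converge to $f$ uniformly on bounded subsets of $u^\perp$. Give a pair $(v,t)$ with $\langle v,u\rangle>0$ the coordinates $(z,y)\in u^\perp\times\R$ determined by
$$
v=\frac{u+\varepsilon z}{\|u+\varepsilon z\|},\qquad
t=\frac{\varepsilon^2(y-f_n(z))}{\|u+\varepsilon z\|}.
$$
The halfspace belonging to this pair is $\{x:\langle x,u+\varepsilon z\rangle\le\varepsilon^2y\}$, and
$$
\sigma(dv)\,dt=\omega_d^{-1}\varepsilon^{d+1}\|u+\varepsilon z\|^{-(d+1)}\,dz\,dy .
$$
In these coordinates a random pair therefore has density $q_n/n$, where $q_n=0$ for $y<f_n(z)$, and
\begin{equation}\label{density}
q_n(z,y)=\frac{q(v,t)}{q(u,0)}\,\|u+\varepsilon z\|^{-(d+1)}=1+o(1)\qquad\text{for } y\ge f_n(z),
\end{equation}
uniformly for bounded $(z,y)$.

\smallskip\noindent\emph{One vertex.}
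Fix $\xi\in\Xi$ and put $x_\xi:=\varepsilon\nabla\ell_\xi+\varepsilon^2\ell_\xi(o)u$. Then $x_\xi\in K_1$ for large $n$, and
$$
\langle x_\xi,u+\varepsilon z\rangle=\varepsilon^2\ell_\xi(z)\qquad\text{for } z\in u^\perp .
$$
In particular, $x_\xi$ lies on the boundary of each of the $d$ halfspaces with coordinates $(z_i,y_i)$. Their normals $u+\varepsilon z_i$ form a basis in which $u$ has positive coefficients. Hence $x_\xi$ is the unique maximizer of $\langle\cdot,u\rangle$ on the intersection of these halfspaces.

Let $p_n(\xi):=\PP(h_K(u_1)+t_1\le\langle x_\xi,u_1\rangle)$ be the probability that $x_\xi$ is not interior to a random halfspace. Choose $\rho>0$ such that $f(z)>\ell_\xi(z)$ for $\|z\|\ge\rho$. For large $n$ we have $f_n>\ell_\xi$ on the sphere $\|z\|=\rho$. The convex cone $\{v\in\R^d:h_K(v)\le\langle x_\xi,v\rangle\}$ then has $u$ as an interior point and contains no $u+\varepsilon z$ with $\|z\|=\rho$. By convexity, each of its nonzero vectors is a positive multiple of some $u+\varepsilon z$ with $\|z\|<\rho$. So \eqref{density} gives
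\begin{equation}\label{cut}
n\,p_n(\xi)=\int_{\|z\|<\rho}\ \int_{f_n(z)\le y\le\ell_\xi(z)}q_n(z,y)\,dy\,dz\ \longrightarrow\ V(\xi).
\end{equation}

\smallskip\noindent\emph{The limit law.}
For a $d$-element set $I\subset\{1,\ldots,n\}$, consider the following event: the pairs indexed by $I$ have coordinates $\xi\in\Xi$, and $x_\xi$ lies in $K_1$ and in the interior of the other $n-d$ halfspaces. On this event, $x_\xi$ is the unique maximizer of $\langle\cdot,u\rangle$ on $K^{(n)}\cap K_1$, and $Y_n=\ell_\xi(o)$. Also, $I$ is exactly the set of indices of the hyperplanes through the maximizer. The $\binom nd$ events are therefore disjoint, and for every Borel set $J\subset\R$,
$$
\PP(Y_n\in J)\ge\binom nd n^{-d}\int_\Xi\mathbf 1\{\ell_\xi(o)\in J,\ x_\xi\in K_1\}\,
(1-p_n(\xi))^{n-d}\prod_{i=1}^dq_n(z_i,y_i)\,d\xi .
$$
By \eqref{density}, \eqref{cut} and Fatou's lemma,
$$
\liminf_{n\to\infty}\PP(Y_n\in J)\ge\pi(\ell_\xi(o)\in J).
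$$
The same holds for the complement of $J$, and $\pi(\Xi)=1$. Hence $\PP(Y_n\in J)\to\pi(\ell_\xi(o)\in J)$.

\smallskip\noindent\emph{Expectations.}
By \eqref{alex1}, there is $R>0$ such that $h_K(v)\le\frac R2\|v-u\|^2=R(1-\langle u,v\rangle)$ for all $v\in\Sd$. This means that $K\subset R(B^d-u)$, and both support functions vanish at $u$. By \eqref{mono} and Lemma~\ref{ball},
$$
\PP(Y_n>s)\le2^{d-1}\exp\big(-\gamma's^{\frac{d+1}2}\big),
$$
with $\gamma'>0$ independent of $n$ and $s$. Dominated convergence in $\E Y_n=\int_0^\infty\PP(Y_n>s)\,ds$ now gives $\E Y_n\to\E_\pi\,\ell_\xi(o)$.

If $\det A=0$, apply the case just proved to $L=K+\eta(B^d-u)$ with $\eta>0$. We have $G_n(K,u)\le G_n(L,u)$ by \eqref{mono}, and $D_L(u)=\det(A+\eta I)\to0$ as $\eta\to0$. So the limit for $K$ is zero, as required.
\end{proof}

\begin{proof}[Proof of Theorem \ref{support}]
The left side of \eqref{limit} converges to $g$ almost everywhere by Lemma~\ref{local}. It is uniformly integrable by Lemma~\ref{average}. By Vitali's theorem, it converges in $L^1(\sigma)$.
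\end{proof}

\section{An integral transformation and the proof of Theorem~\ref{main}}\label{sectrafo}

It remains to rewrite $\int g\,d\sigma$ as an integral over $\partial K$. Identities of this type go back to Hug \cite{Hug96a}. We use the area formula \cite[Section 3.2]{Fed}: a Lipschitz map $T:\partial K_1\to\R^d$ is differentiable almost everywhere, and its Jacobian $JT$ satisfies
$$
\int_{\partial K_1}(\varphi\circ T)\,JT\,d\Hde=\int_{\R^d}\varphi(x)\,\#T^{-1}(x)\,\Hde(dx)
$$
for Borel functions $\varphi\ge0$. In particular, $JT=0$ almost everywhere on the preimage of an $\Hde$ null set.

\begin{lemma}\label{trafo}
For every Borel function $\varphi\ge0$ on $\Sd$,
$$
\int_{\Sd}\varphi(u)\,D_K(u)^{\frac1{d+1}}\,\Hde(du)
=\int_{\partial K}\varphi(N_K(x))\,\kappa(x)^{\frac d{d+1}}\,\Hde(dx).
$$
\end{lemma}

\begin{proof}
For $y\in\partial K_1$, let $p(y)$ be the nearest point of $K$, and let $\nu(y):=y-p(y)$. Both maps are Lipschitz, and $(p,\nu)$ is a bijection onto the set of pairs consisting of a point of $\partial K$ and an outer unit normal at that point. So almost every $u\in\Sd$ has exactly one preimage under $\nu$, and almost every $x\in\partial K$ has exactly one under $p$. By the area formula, the two sides of the assertion equal
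\begin{equation}\label{two}
\int_{\{J\nu>0\}}\varphi(\nu)\,D_K(\nu)^{\frac1{d+1}}\,J\nu\,d\Hde
\qquad\text{and}\qquad
\int_{\{Jp>0\}}\varphi(\nu)\,\kappa(p)^{\frac d{d+1}}\,Jp\,d\Hde .
\end{equation}

For almost every $y$ with $J\nu(y)>0$, the function $h_K$ satisfies \eqref{alex2} at $\nu(y)$. Since $p(y')$ is a subgradient of $h_K$ at $\nu(y')$ for all $y'$, the differentials at $y$ satisfy $dp=A_{\nu(y)}\,d\nu$. Hence $Jp=D_K(\nu)\,J\nu$ at $y$.

Likewise, for almost every $y$ with $Jp(y)>0$, the function representing $\partial K$ over the tangent hyperplane at $p(y)$ satisfies \eqref{alex2}, with gradient $o$ and some Hessian $A$. The outer unit normals of its graph are the vectors $(v,-1)/\sqrt{1+\|v\|^2}$, where $v$ is a subgradient. Hence $d\nu=A\,dp$ and $J\nu=\kappa(p)\,Jp$ at $y$.

Both integrals in \eqref{two} are therefore equal to $\int_{\partial K_1}\varphi(\nu)\,(Jp)^{\frac1{d+1}}(J\nu)^{\frac d{d+1}}\,d\Hde$.
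\end{proof}

Theorem~\ref{main} is the case $q=\mathbf 1_{\Sd\times[0,1]}$ of the next statement, which contains Theorem~5.2 of \cite{BFH}.

\begin{theo}\label{general}
For every convex body $K$ and every admissible $q$,
\begin{multline*}
\lim_{n\to\infty}n^{\frac2{d+1}}\,\E\big(W(K^{(n)}\cap K_1)-W(K)\big)\\
=2\,c_d\,\omega_d^{-\frac{d-1}{d+1}}\int_{\partial K}q(N_K(x),0)^{-\frac2{d+1}}\kappa(x)^{\frac d{d+1}}\,\Hde(dx).
\end{multline*}
\end{theo}

\begin{proof}
We have $W(K^{(n)}\cap K_1)-W(K)=2\int G_n(K,u)\,\sigma(du)$. By Theorem~\ref{support}, the limit is $2\int g\,d\sigma=2\omega_d^{-1}\int_{\Sd} g\,d\Hde$. Now apply Lemma~\ref{trafo} with $\varphi=q(\cdot,0)^{-2/(d+1)}$.
\end{proof}

\section{Facets, polarity and inscribed polytopes}\label{secfurther}

Let $q$ be admissible. Let $\psi$ be a real function on $\Sd\times[0,\infty)$ which is integrable with respect to $\sigma(du)\,dt$ and continuous on a neighborhood of $\Sd\times\{0\}$. Put
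$$
Z_n(\psi):=\int_{\Sd}\int_0^{h(K^{(n)},u)-h(K,u)}\psi(u,t)\,dt\,\sigma(du),
$$
where the upper limit may be infinite.

\begin{lemma}\label{weights}
For each $\eta\in(0,1]$, the probability that $K^{(n)}\not\subset K+\eta B^d$ is exponentially small in $n$. Moreover,
$$
\lim_{n\to\infty}n^{\frac2{d+1}}\,\E Z_n(\psi)=\int_{\Sd}\psi(u,0)\,g(u)\,\sigma(du).
$$
\end{lemma}

\begin{proof}
Cover $\Sd$ by finitely many open caps $U_j$ of diameter less than $\eta/(2\,{\rm diam}\,K_1)$. If $K^{(n)}\not\subset K+\eta B^d$, then $K^{(n)}$ contains a point $x$ at distance $\eta$ from $K$. The function $\langle x,\cdot\rangle-h_K$ on $\Sd$ has maximum $\eta$ and Lipschitz constant at most ${\rm diam}\,K_1$, so it exceeds $\eta/2$ on some $U_j$. The sample then misses $U_j\times[0,\eta/2]$, a set of positive probability. This proves the first assertion.

If $K^{(n)}\subset K+\eta B^d$, the upper limit in $Z_n(\psi)$ is $G_n(K,u)\le\eta$, and hence
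$$
\Big|Z_n(\psi)-\int\psi(u,0)\,G_n(K,u)\,\sigma(du)\Big|
\le\sup_{u\in\Sd,\ t\le\eta}|\psi(u,t)-\psi(u,0)|\int G_n(K,u)\,\sigma(du).
$$
On the exceptional event, the left side is bounded by a constant. Take expectations, apply Theorem~\ref{support}, and let $\eta\to0$.
\end{proof}

Let $f_{d-1}$ denote the number of facets. The following contains Theorems~2.2 and~5.3 of \cite{BFH}.

\begin{theo}\label{facets}
For every convex body $K$ and every admissible $q$,
$$
\lim_{n\to\infty}n^{-\frac{d-1}{d+1}}\,\E f_{d-1}(K^{(n)})
=c_d\,\omega_d^{-\frac{d-1}{d+1}}\int_{\partial K}q(N_K(x),0)^{\frac{d-1}{d+1}}\kappa(x)^{\frac d{d+1}}\,\Hde(dx).
$$
\end{theo}

\begin{proof}
We use Efron's argument \cite{Efr}. Almost surely the halfspaces are distinct, and then one of them contributes a facet exactly when it does not contain the intersection of the others. Thus $\E f_{d-1}(K^{(n+1)})=(n+1)\,\E Z_n(q)$. Lemmas~\ref{weights} and~\ref{trafo} finish the proof.
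\end{proof}

Finally, we use polarity in the direction opposite to \cite{BFH} and recover Theorem~3.1 of that paper. For constant $\varrho$ and $\lambda$ it is Sch\"utt's theorem \cite{Sch94}.

\begin{theo}\label{inscribed}
Let $L_{(n)}$ be the convex hull of $n$ independent points with density $\varrho$ in a convex body $L$, and let $\lambda:L\to\R$ be integrable. Suppose that near $\partial L$ both functions are continuous and $\varrho$ is positive. Then
$$
\lim_{n\to\infty}n^{\frac2{d+1}}\,\E\int_{L\setminus L_{(n)}}\lambda(x)\,dx
=c_d\int_{\partial L}\varrho(x)^{-\frac2{d+1}}\lambda(x)\,\kappa_L(x)^{\frac1{d+1}}\,\Hde(dx).
$$
\end{theo}

\begin{proof}
Assume $o\in{\rm int}\,L$, and let $K$ be the polar body of $L$. The map $x(u,t):=u/(h_K(u)+t)$ takes $\Sd\times[0,\infty)$ bijectively onto $L\setminus\{o\}$, with $dx=\omega_d\|x\|^{d+1}\sigma(du)\,dt$. Put
$$
q(u,t):=\omega_d\|x\|^{d+1}\varrho(x),\qquad \psi(u,t):=\omega_d\|x\|^{d+1}\lambda(x).
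$$
Then $q$ is admissible, the points $x(u_i,t_i)$ have density $\varrho$, and $K^{(n)}$ is the polar set of $[o,L_{(n)}]$. So $x(u,t)\notin[o,L_{(n)}]$ if and only if $h(K^{(n)},u)>h_K(u)+t$. Thus $Z_n(\psi)$ is the integral of $\lambda$ over $L\setminus[o,L_{(n)}]$. If $o\notin L_{(n)}$, then $K^{(n)}$ is unbounded, which has exponentially small probability. By Lemma~\ref{weights}, the required limit is
\begin{equation}\label{radial}
c_d\int_{\Sd}\varrho(x)^{-\frac2{d+1}}\lambda(x)\,\|x\|^{d-1}D_K(u)^{\frac1{d+1}}\,\Hde(du),
\qquad x=x(u,0)\in\partial L .
\end{equation}

Let $h_K$ satisfy \eqref{alex1} at $u$, and put $N:=N_L(x)$. At $x$, the function $h_K$ has gradient $N/\langle x,N\rangle$ and Hessian $A_u/\|x\|$. Since $\partial L=\{h_K=1\}$, the second fundamental form of $\partial L$ at $x$ is $z\mapsto\langle u,N\rangle\langle A_uz,z\rangle$ on $N^\perp$. Now $A_uu=o$, and the orthogonal projection from $N^\perp$ to $u^\perp$ has Jacobian $\langle u,N\rangle$. This gives Hug's relation \cite{Hug96b}
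$$
\kappa_L(x)=\langle u,N\rangle^{d+1}D_K(u).
$$
The radial map $u\mapsto x(u,0)$ is bilipschitz with Jacobian $\|x\|^{d-1}/\langle u,N\rangle$, so it transforms \eqref{radial} into the stated integral.
\end{proof}

\begin{thebibliography}{99}
\small

\bibitem{Bar92} I. B\'ar\'any, Random polytopes in smooth convex bodies. Mathematika 39 (1992), 81--92.

\bibitem{BFH} K. J. B\"or\"oczky, F. Fodor, D. Hug, The mean width of random polytopes circumscribed around a convex body. J. London Math. Soc. 81 (2010), 499--523. arXiv:0901.3419.

\bibitem{BS} K. J. B\"or\"oczky, R. Schneider, The mean width of circumscribed random polytopes. Canad. Math. Bull. 53 (2010), 614--628. arXiv:0901.3343.

\bibitem{CSY} P. Calka, T. Schreiber, J. E. Yukich, Brownian limits, local limits and variance asymptotics for convex hulls in the ball. Ann. Probab. 41 (2013), 50--108.

\bibitem{Efr} B. Efron, The convex hull of a random set of points. Biometrika 52 (1965), 331--343.

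\bibitem{Fed} H. Federer, Geometric Measure Theory. Springer, 1969.

\bibitem{FHZ} F. Fodor, D. Hug, I. Ziebarth, The volume of random polytopes circumscribed around a convex body. arXiv:1409.8105.

\bibitem{GKT} A. Gusakova, Z. Kabluchko, C. Th\"ale, The $\beta$-Delaunay tessellation I: Description of the model and geometry of typical cells. arXiv:2005.13875.

\bibitem{Hug96a} D. Hug, Contributions to affine surface area. Manuscripta Math. 91 (1996), 283--301.

\bibitem{Hug96b} D. Hug, Curvature relations and affine surface area for a general convex body and its polar. Results Math. 29 (1996), 233--248.

\bibitem{HS} D. Hug, R. Schneider, Poisson hyperplane processes and approximation of convex bodies. arXiv:1908.09498.

\bibitem{KTT} Z. Kabluchko, D. Temesvari, C. Th\"ale, A new approach to weak convergence of random cones and polytopes. arXiv:2003.04001.

\bibitem{PSW} J. Prochno, C. Sch\"utt, E. M. Werner, Best and random approximation of a convex body by a polytope. arXiv:2111.07306.

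\bibitem{RS63} A. R\'enyi, R. Sulanke, \"Uber die konvexe H\"ulle von $n$ zuf\"allig gew\"ahlten Punkten. Z. Wahrscheinlichkeitstheorie verw. Geb. 2 (1963), 75--84.

\bibitem{RS68} A. R\'enyi, R. Sulanke, Zuf\"allige konvexe Polygone in einem Ringgebiet. Z. Wahrscheinlichkeitstheorie verw. Geb. 9 (1968), 146--157.

\bibitem{RW} R. T. Rockafellar, R. J.-B. Wets, Variational Analysis. Springer, 1998.

\bibitem{Sch14} R. Schneider, Convex Bodies: The Brunn--Minkowski Theory. Second edition, Cambridge University Press, 2014.

\bibitem{Sch94} C. Sch\"utt, Random polytopes and affine surface area. Math. Nachr. 170 (1994), 227--249.

\bibitem{SW90} C. Sch\"utt, E. Werner, The convex floating body. Math. Scand. 66 (1990), 275--290.

\bibitem{Wie78} J. A. Wieacker, Einige Probleme der polyedrischen Approximation. Diplomarbeit, Freiburg i. Br., 1978.

\end{thebibliography}

\end{document}
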